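\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,tikz-cd}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\hat{G}}
\newcommand{\head}[1]{\par\medskip\noindent\underline{\textbf{#1}}}

\title{Uniqueness of Ordinary Differential Cohomology\\ by Skeleta and Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Ordinary differential cohomology combines the integral cohomology of a smooth
manifold with its differential forms. It first appeared as the ring $\hat H$ of
differential characters of Cheeger and Simons [1], [2], and has also been built
from sheaves, currents and cochains, cf.\ [3], [4], [5]. Each construction fits
into the Character Diagram recalled in \S1. Simons and Sullivan [6] proved that
any two functors which do so are related by exactly one natural isomorphism
respecting the Diagram.

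Three methods of proof are known to us. In [6] a class is evaluated on cycles.
This requires a general position argument to find good neighborhoods of singular
chains, the replacement of cycles and homologies by embedded pseudomanifolds,
and a separate argument with $K(\Z,k)$ for the integral class. B\"ar and Becker
[7] represent cycles by stratifolds, working in a category of smooth spaces
large enough to contain them. Bunke and Schick [8], developing work with
Wiethaup, approximate a classifying space by a sequence of manifolds carrying
compatible universal classes. They then show that the resulting map is
independent of the classifying map, and treat additivity separately. See
[9, \S5] for the ordinary case of this method, and [10] for further work on
generalized theories. Homological algebra alone gives an isomorphism on each
single manifold, but has not been made to give naturality [11].

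We give here a shorter proof, which uses only cellular cohomology and the
cellular and smooth approximation theorems. Say that two classes of degree $k$,
one from each functor, \emph{match} if they have the same curvature and become
the same form on every manifold of homotopy dimension less than $k$. This
relation involves no choices, and it is additive and natural by its definition.
The only real question is whether every class has a match. That can be decided
near the $k$-skeleton of a triangulation, where every class is, up to a form,
pulled back from the sphere $S^k$. On the sphere the answer is immediate. No
geometric representation of cycles, general position or classifying space is
needed, and the integral class is taken care of in the same step.

Two ingredients are borrowed. Detecting a class on manifolds where it becomes a
form is the idea of [6], and is used again in [7]. The decomposition 1.8) below
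and its transfer to the second functor are modeled on [8, \S3]. What we believe
to be new is the use of the matching relation as the definition of the
isomorphism, which allows one sphere to replace the classifying space. After
Theorem 1.1 we recover the remaining results of [6]. For products we follow the
K\"unneth argument of [7].

\section*{\S1. The Uniqueness Theorems}

The topology we need is collected in \S2, as Facts 2.1 and 2.2.

Manifolds are smooth, Hausdorff, second countable and without boundary. They
need not be compact, connected or of finite type. All functors are contravariant
functors on the category $\mathcal C$ of manifolds and smooth maps. We write
$H^k(A)$ for singular cohomology with coefficients in $A$, $\Lambda^k$ for
$k$-forms, and $\Lambda^k_\Z$ for closed $k$-forms with integral periods. The
class of $\theta$ in $\Lambda^{k-1}/\Lambda^{k-1}_\Z$ is $\{\theta\}$.

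\head{Definition} ([6]): A \textbf{character functor} is a functor $\G$ from
$\mathcal C$ to graded abelian groups, with natural transformations
$i_1,i_2,\delta_1,\delta_2$ forming the \textbf{Character Diagram}
\[
\begin{tikzcd}[column sep=small]
& H^{k-1}(\R/\Z) \ar[rr,"-B"] \ar[dr,"i_1"] & & H^k(\Z) \ar[dr,"r"] & \\
H^{k-1}(\R) \ar[ur,"\alpha"] \ar[dr,"\beta"'] & &
\G^k \ar[ur,"\delta_2"] \ar[dr,"\delta_1"] & & H^k(\R)\\
& \Lambda^{k-1}/\Lambda^{k-1}_\Z \ar[rr,"d"'] \ar[ur,"i_2"] & &
\Lambda^k_\Z \ar[ur,"s"'] &
\end{tikzcd}
\]
Here $\alpha,B,r$ belong to the Bockstein sequence of $\Z\to\R\to\R/\Z$, and
$\beta,s$ come from the de Rham isomorphism. The diagonals
\[
\begin{array}{rl}
1.1) & 0\to H^{k-1}(\R/\Z)\xrightarrow{\ i_1\ }\G^k
       \xrightarrow{\ \delta_1\ }\Lambda^k_\Z\to0\\[6pt]
1.2) & 0\to \Lambda^{k-1}/\Lambda^{k-1}_\Z\xrightarrow{\ i_2\ }\G^k
       \xrightarrow{\ \delta_2\ }H^k(\Z)\to0
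\end{array}
\]
are required to be exact, and the Diagram to commute:
\[
\begin{array}{rl}
1.3) & i_1\alpha=i_2\beta,\qquad \delta_1i_2=d,\qquad
       \delta_2i_1=-B,\qquad r\delta_2=s\delta_1.
\end{array}
\]
We call $\delta_1g$ the \textbf{curvature} of $g$, and write $g|U$ for the
pull-back of $g$ to an open set $U$.

\head{Differential Characters}: For $k\ge1$, an element of $\hat H^k(M)$ is a
homomorphism $\chi$ from smooth singular $(k-1)$-cycles to $\R/\Z$ such that
$\chi(\partial b)=\int_b\omega \bmod\Z$ for some $k$-form $\omega$ and all
$k$-chains $b$. One sets $\delta_1\chi=\omega$, and lets $\delta_2\chi$ be the
class of the integral cocycle $\omega-\delta T$, where $T$ is a real cochain
lifting $\chi$. The maps $i_1,i_2$ are given by evaluation on cycles, and
$\hat H^0=H^0(\Z)$. By [2], $\hat H$ is a character functor. This is all that
Theorem 1.1 uses about it.

\head{Theorem 1.1}: Let $\G$ and $\G'$ be character functors. There is a natural
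isomorphism $\Phi:\G\to\G'$ with
\[
\Phi i_1=i_1,\qquad \Phi i_2=i_2,\qquad
\delta_1\Phi=\delta_1,\qquad \delta_2\Phi=\delta_2,
\]
and no other natural transformation $\G\to\G'$ commutes with $i_2$ and
$\delta_1$. In particular, every character functor is isomorphic to $\hat H$ in
exactly one way compatible with the Diagram.

\head{Proof}: In degrees $k\le0$ the map $\delta_1$ is bijective and $r$ is
injective, so $\Phi=\delta_1^{-1}\delta_1$ is forced and has the stated
properties. Fix $k\ge1$.

A \textbf{test map} is a smooth map $f:N\to M$ whose source is homotopy
equivalent to a CW complex of dimension less than $k$. Then $H^k(N,\Z)=0$, so by
1.2) $i_2$ is bijective on $N$ for both functors. We say that $g\in\G^k(M)$ and
$g'\in\G'^k(M)$ \textbf{agree along} $f$ if
\[
i_2^{-1}(f^*g)=i_2^{-1}(f^*g').
\]
They \textbf{match} if they have the same curvature and agree along every test
map. We establish four statements.

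\begin{itemize}
\item[1.4)] The matching pairs form a subgroup of $\G^k(M)\times\G'^k(M)$, and
are preserved by pull-back. They include all pairs
$(i_2\{\theta\},i_2\{\theta\})$ and $(i_1v,i_1v)$.
\item[1.5)] If one member of a matching pair is zero, so is the other.
\item[1.6)] If $g$ and $g'$ have the same curvature and agree along a test map
$f_0$, they agree along every $f_1$ smoothly homotopic to $f_0$.
\item[1.7)] Every $g$ matches some $g'$ with $\delta_2g'=\delta_2g$.
\end{itemize}

In 1.4) everything is immediate from the definition except the claim about
$i_1$. If $f:N\to M$ is a test map, then $f^*v=\alpha(x)$ for some $x$, since
$H^k(N,\Z)=0$. Hence $f^*i_1v=i_2\beta(x)$ in both functors.

For 1.5), suppose $0$ matches $g'$. Then $g'$ has zero curvature, so $g'=i_1v$.
Let $M_p$ denote the neighborhood of the $p$-skeleton given by Fact 2.1. The
inclusion of $M_{k-1}$ is a test map, so $g'|M_{k-1}=0$. Thus $v|M_{k-1}=0$, and
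$v=0$ by Fact 2.1a). The other case is symmetric.

For 1.6), the homotopy $F:N\times\R\to M$ is itself a test map. Write
$F^*g=i_2\{\theta\}$ and $F^*g'=i_2\{\theta'\}$. The form $\theta-\theta'$ is
closed, because the curvatures are equal. Agreement along $f_t$ says that its
periods on $N\times\{t\}$ are integers, and the periods of a closed form do not
depend on $t$.

For 1.7) we begin with the sphere. Let $u$ generate $H^k(S^k,\Z)$, and let
$\omega$ be a form representing $r(u)$. By 1.1) choose $h\in\G^k(S^k)$ and
$h'\in\G'^k(S^k)$ with curvature $\omega$. Since $r$ is injective on $S^k$, we
have $\delta_2h=\delta_2h'=u$. Subtract from each of $h,h'$ its pull-back under
the constant map of $S^k$ to the base point. This changes neither $\delta_1$ nor
$\delta_2$, and makes both classes vanish at the base point. They now agree along
every constant test map with that value. By Fact 2.2a) and 1.6), $h$ and $h'$
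match.

Now let $g\in\G^k(M)$ and put $Y=M_k$. Fact 2.2b) gives a smooth map
$\varphi:Y\to S^k$ with $\varphi^*u=\delta_2g|Y$. By 1.2) there is a form
$\theta$ on $Y$ with
\[
1.8)\qquad g|Y=\varphi^*h+i_2\{\theta\},
\]
and by 1.4) this class matches $y'=\varphi^*h'+i_2\{\theta\}$.

Choose $g'\in\G'^k(M)$ with the same curvature as $g$. Then $y'-g'|Y$ has zero
curvature, so it equals $i_1v$ for some $v\in H^{k-1}(Y,\R/\Z)$. By Fact 2.1a),
$v$ extends to $M$. Adding $i_1$ of the extension to $g'$, we arrange that
$g'|Y=y'$. Now $g$ and $g'$ agree along all test maps with image in $Y$, so they
match by Fact 2.1b) and 1.6). Moreover $\delta_2g'$ and $\delta_2g$ both restrict
to $\varphi^*u$ on $Y$, so they are equal by Fact 2.1a). This proves 1.7).

By 1.4), 1.5) and 1.7), each $g$ matches exactly one $g'$. By symmetry, each
$g'$ matches exactly one $g$. The matching pairs are therefore the graph of a
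bijection $\Phi$. It is additive, natural and compatible with $i_1$ and $i_2$ by
1.4), compatible with $\delta_1$ by definition, and compatible with $\delta_2$
by 1.7).

Finally, let $\Psi$ be a natural transformation commuting with $i_2$ and
$\delta_1$. If $f$ is a test map and $f^*g=i_2\{\theta\}$, then
$f^*\Psi g=\Psi i_2\{\theta\}=i_2\{\theta\}$. So $g$ matches $\Psi g$, and
$\Psi=\Phi$. $\diamondsuit$

\medskip
As observed in [6], the map $\delta_2$ can be left out of the data.

\head{Corollary 1.1}: Suppose a functor $\G$ has natural transformations
$i_1,i_2,\delta_1$ for which 1.1) is exact and the first two identities of 1.3)
hold. Then exactly one $\delta_2$ makes $\G$ a character functor.

\head{Proof}: If $i_2\{\theta\}=0$, then $d\theta=0$, so $\{\theta\}=\beta(x)$
with $i_1\alpha(x)=0$. Hence $x$ is integral and $\{\theta\}=0$. Thus $i_2$ is
injective. By 1.1), an element with exact curvature can be written
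$i_2\{\theta\}+i_1v_0$. On the source of a test map all closed $k$-forms are
exact and $\alpha$ is onto, so $i_2$ is bijective there. We may therefore repeat
the proof above with $\G'=\hat H$, omitting the assertions about $\delta_2$.

The only change is in the choice of $\varphi$. As $\delta_1g$ has integral
periods, Fact 2.2b) lets us make $\varphi^*\omega$ cohomologous to
$\delta_1g|Y$. Then 1.8) acquires a third term $i_1v_0$, which we also add to
$y'$. We obtain a natural isomorphism $\Phi:\G\to\hat H$ commuting with
$i_1,i_2,\delta_1$, and $\delta_2\Phi$ is the required map.

Given two choices of $\delta_2$, the isomorphism of Theorem 1.1 between the
resulting character functors is the identity, by the uniqueness clause. So the
two choices are equal. $\diamondsuit$

\head{Ring Structure}

\medskip
By [1], [2], $\hat H$ has a natural graded ring structure $*$ such that, for $g$
of degree $k$ and $h$ of degree $l$,
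\[
\begin{array}{rl}
1.9) & g*h=(-1)^{kl}\,h*g\\[4pt]
1.10) & \delta_1(g*h)=\delta_1g\wedge\delta_1h,\qquad
        \delta_2(g*h)=\delta_2g\cup\delta_2h\\[4pt]
1.11) & g*i_1v=(-1)^k\,i_1(\delta_2g\cup v),\qquad
        g*i_2\{\theta\}=(-1)^k\,i_2\{\delta_1g\wedge\theta\}.
\end{array}
\]

\head{Theorem 1.2}: Every character functor has exactly one natural graded ring
structure satisfying 1.9)--1.11). The isomorphism of Theorem 1.1 preserves it.

\head{Proof}: Theorem 1.1 transports $*$ from $\hat H$, so both assertions
follow from uniqueness. Let $D$ be the difference of two such products. It is
natural, and by 1.9) and 1.11) it vanishes when either argument lies in the
image of $i_2$.

Take $g\in\G^k(M)$ and $h\in\G^l(M)$, and let $p_1,p_2$ be the projections of
$M\times M$. By 1.10), $D(p_1^*g,p_2^*h)=i_1w$ with $Bw=0$. Regard $w$ as a
homomorphism $H_{k+l-1}(M\times M)\to\R/\Z$. It lifts to $\R$, so it vanishes on
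torsion. The K\"unneth sequence splits and its Tor term is a torsion group
[12, Theorem 3B.6]. Hence $H_{k+l-1}(M\times M)$ is generated by torsion classes
and cross products $a\times b$.

In such a product $\deg a<k$ or $\deg b<l$; say the former. By Fact 2.1a),
$a\times b$ comes from $M_{k-1}\times M$. There $p_1^*g$ lies in the image of
$i_2$, so $w$ restricts to zero and $w(a\times b)=0$. Thus $w=0$, and pulling
back along the diagonal gives $D(g,h)=0$. $\diamondsuit$

\head{Coefficients in $\R/\Gamma$}

\medskip
The results hold with $\Z$ replaced by any proper subring $\Gamma$ of $\R$. Only
the sphere has to be changed. Let $S=\R^{k+1}\setminus(\Z\times\{0\})$, a
manifold homotopy equivalent to a countable wedge of $k$-spheres. Fact 2.2a)
holds for $S$ with the same proof, and $r$ is injective on $H^k(S,\Gamma)$. So
the construction of $h$ and $h'$ works for every $u\in H^k(S,\Gamma)$. In place
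of Fact 2.2b), collapse the $(k-1)$-skeleton of $M$ and send each $k$-simplex to
its own sphere in the wedge, with degree one. The resulting map $M_k\to S$ is
onto on $H^k(\Gamma)$, since every cellular $k$-cochain is pulled back.

\section*{\S2. Cellular Background}

We use the following textbook results, together with cellular homology and
cohomology.

\begin{itemize}
\item[i)] Every smooth manifold can be triangulated [13, Theorem 10.6]. A
subcomplex of a CW complex is a deformation retract of an open neighborhood
[12, Proposition A.5].
\item[ii)] A map of CW complexes is homotopic to one carrying each skeleton into
the skeleton of the same dimension [12, Theorem 4.8].
\item[iii)] A continuous map of manifolds is homotopic to a smooth one, and
homotopic smooth maps are smoothly homotopic [14, Theorems 6.26 and 6.29]. After
reparametrizing, a smooth homotopy may be taken to be defined on $N\times\R$.
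\item[iv)] Smooth and continuous singular chains give naturally isomorphic
homology [14, Theorem 18.7], and hence cohomology with any coefficients.
\end{itemize}

These results are also true for manifolds with boundary, so the proof of Theorem
1.1 is unchanged if such manifolds are admitted to $\mathcal C$.

\head{Fact 2.1}: Triangulate $M$. For $p\ge0$ let $M_p$ be an open neighborhood
of the $p$-skeleton which deformation retracts onto it.
\begin{itemize}
\item[a)] For any abelian group $A$, the restriction $H^j(M,A)\to H^j(M_p,A)$ is
bijective for $j<p$ and injective for $j=p$. The map $H_j(M_p)\to H_j(M)$ is onto
for $j\le p$.
\item[b)] If the manifold $N$ is homotopy equivalent to a CW complex of
dimension at most $p$, every smooth map $f:N\to M$ is smoothly homotopic to a
map with image in $M_p$.
\end{itemize}

\head{Proof}: The cellular chain complex of the $p$-skeleton is that of $M$ with
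the terms above degree $p$ removed. This gives a). For b), let $a:N\to K$ and
$b:K\to N$ be inverse homotopy equivalences with $\dim K\le p$. Then $f$ is
homotopic to $fba$, and by ii) $fb$ deforms into the $p$-skeleton. Now apply
iii), first to the resulting map $N\to M_p$ and then to the homotopy in $M$.
$\diamondsuit$

\head{Fact 2.2}: Let $k\ge1$, and let $u$ generate $H^k(S^k,\Z)$.
\begin{itemize}
\item[a)] If the manifold $N$ is homotopy equivalent to a CW complex of
dimension less than $k$, every smooth map $N\to S^k$ is smoothly homotopic to
the constant map at the base point.
\item[b)] Every class in $H^k(M_k,\Z)$ equals $\varphi^*u$ for some smooth
$\varphi:M_k\to S^k$.
\end{itemize}

\head{Proof}: Give $S^k$ one $0$-cell and one $k$-cell. Its $(k-1)$-skeleton is
the base point, so a) follows from ii) and iii) as above.

Part b) is the easy half of Hopf's theorem on maps to spheres. Represent the
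class by a cellular cochain $c$ on the $k$-skeleton. Send the $(k-1)$-skeleton
to the base point, and map each oriented $k$-simplex $\sigma$ by a map
$\sigma/\partial\sigma\to S^k$ of degree $c(\sigma)$. This pulls the cellular
cocycle representing $u$ back to $c$. Compose with the retraction of $M_k$ onto
the $k$-skeleton, and smooth the result by iii). $\diamondsuit$

\section*{References}

\begin{enumerate}
\item Cheeger, Jeff. ``Multiplication of Differential Characters''. Symposia
Mathematica XI. 1973. pp. 441--445.

\item Cheeger, Jeff and Simons, James. ``Differential Characters and Geometric
Invariants''. Lecture Notes in Math. 1167. Springer. 1985. pp. 50--80.

\item Brylinski, Jean-Luc. \emph{Loop Spaces, Characteristic Classes and
Geometric Quantization}. Birkh\"auser. 1993.

\item Harvey, Reese; Lawson, Blaine; and Zweck, John. ``The de Rham--Federer
Theory of Differential Characters and Character Duality''. American Journal of
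Mathematics 125. 2003. pp. 791--847.

\item Hopkins, Michael and Singer, Isadore. ``Quadratic Functions in Geometry,
Topology, and M-Theory''. Journal of Differential Geometry 70. 2005.
pp. 329--452.

\item Simons, James and Sullivan, Dennis. ``Axiomatic Characterization of
Ordinary Differential Cohomology''. Journal of Topology 1. 2008. pp. 45--56.
arXiv:math/0701077.

\item B\"ar, Christian and Becker, Christian. ``Differential Characters and
Geometric Chains''. In \emph{Differential Characters}, Lecture Notes in Math.
2112. Springer. 2014. arXiv:1303.6457.

\item Bunke, Ulrich and Schick, Thomas. ``Uniqueness of Smooth Extensions of
Generalized Cohomology Theories''. Journal of Topology 3. 2010. pp. 110--156.
arXiv:0901.4423.

\item Bunke, Ulrich; Kreck, Matthias; and Schick, Thomas. ``A Geometric
Description of Smooth Cohomology''. 2009. arXiv:0903.5290.

\item Stimpson, Andrew. ``Axioms for Differential Cohomology''. Dissertation,
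Stony Brook University. 2011.

\item Mata, Ishan. ``Uniqueness of Differential Characters and Differential
K-Theory via Homological Algebra''. 2020. arXiv:2005.02056.

\item Hatcher, Allen. \emph{Algebraic Topology}. Cambridge University Press.
2002.

\item Munkres, James. \emph{Elementary Differential Topology}. Annals of
Mathematics Studies 54. Revised edition. 1966.

\item Lee, John. \emph{Introduction to Smooth Manifolds}. Second edition.
Springer. 2013.
\end{enumerate}

\end{document}
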